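\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dext}{D_{\mathrm{ext}}}
\DeclareMathOperator{\den}{den}

\title{Arithmetic complexity of Gomory's corner polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the facets of Gomory's master corner polyhedra and the piecewise linear extreme functions of the Gomory--Johnson infinite group problem, and ask how large their denominators can be.

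We prove that the largest denominator is $2^{\Theta(q)}$, both for the cyclic group of order $q$ and for continuous extreme functions with breakpoints in $\frac1q\ZZ$. This establishes the exponential growth suggested by computations of K\"oppe and Zhou.

We also show that for general finite abelian groups the growth is exponential in the order exactly when the rank stays bounded. For $\FF_p^d$, the number of digits of the largest denominator is $\theta_p^{\,d+o(d)}$, where $\theta_p<p$ is the constant in the Ellenberg--Gijswijt bound for cap sets.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Preface}
The corner polyhedra of Gomory~\cite{Gom69}, and their continuous analog introduced by Gomory--Johnson~\cite{GJ72}, are a basic source of cutting planes in integer programming. Their facets are described by subadditive functions on an abelian group. See Basu--Hildebrand--K\"oppe~\cite{BHK16} for a survey.

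The classical facets have few slopes and small coefficients, and much work has gone into finding out how complicated a facet can be. Gomory and Johnson showed that the number of facets grows exponentially with the order of a cyclic group. Computer searches later produced extreme functions with many slopes. Several of these searches place the breakpoints in $\frac1q\ZZ$ and the values in $\frac1v\ZZ$, see the account in K\"oppe--Zhou~\cite{KZ17}. This raises the question of how large $v$ must be, in terms of $q$, for no extreme function to be missed.

K\"oppe and Zhou~\cite{KZ17} called the least common denominator of the values the \emph{arithmetic complexity}. They computed its maximum for small $q$, for the finite as well as the infinite problem, and found that it appears to grow exponentially. They also proved an exponential upper bound by estimating determinants. Large determinants do not give a lower bound, since the corresponding basic solution may be infeasible and the fractions may cancel. To our knowledge, an exponential lower bound has remained open in both settings.

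In this paper we prove these two lower bounds. We also find that the exponential growth depends on the structure of the group, and that for groups of large rank the question is tied to the cap set problem.

\subsection{The cyclic group and the circle}
Let $G$ be a finite abelian group and let $f\in G\setminus\{0\}$. The \emph{master corner polyhedron} is the convex hull of the vectors $t\in\ZZ_{\ge0}^{G\setminus\{0\}}$ with $\sum_x t(x)\,x=f$. Apart from the nonnegativity constraints, its facets have the form
\[
\sum_{x\ne0}\pi(x)\,t(x)\ge1,
\]
where $\pi$ runs over the vertices of a polytope $\Pi(G,f)$, recalled in Section~\ref{sec:polytope}. We write $\den(\pi)$ for the least common denominator of the values of $\pi$. This is also the largest coefficient of the facet when it is written with coprime integers. Set
\[
D(G,f)=\max\{\den(\pi):\pi\text{ is a vertex of }\Pi(G,f)\}.
\]

In the infinite group problem, $G$ is replaced by $\RR/\ZZ$ and the vertices by the \emph{extreme functions}, see Section~\ref{sec:circle}. Consider all continuous piecewise linear extreme functions whose breakpoints and right-hand side $f$ lie in $\frac1q\ZZ$. We let $\Dext(q)$ be the largest value that the least common denominator of $\pi(0),\pi(\frac1q),\dots,\pi(\frac{q-1}q)$ takes on this set.

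Our first result combines Corollary~\ref{cor:box}, Lemma~\ref{lem:den} and Theorem~\ref{thm:circle}.

\begin{theorem}\label{thm:intro:cyclic}
There are absolute constants $c,C>0$ such that, for all sufficiently large $q$ and all nonzero $f\in\ZZ/q\ZZ$,
\[
2^{cq}\le D(\ZZ/q\ZZ,f)\le2^{Cq}\qquad\text{and}\qquad 2^{cq}\le\Dext(q)\le2^{Cq}.
\]
\end{theorem}

In particular, a search on a grid with $v=2^{o(q)}$ misses some extreme functions for every large $q$. The lower bound on $\Dext(q)$ does not follow from the one for the finite group, because the interpolation of a vertex need not be extreme. We obtain it by a separate construction, with $f=1-9/q$. We have not tried to optimize the constants.

\subsection{The role of the rank}
The \emph{rank} of $G$ is the least number of elements that generate it. The next two statements are proved in Corollaries~\ref{cor:box}, \ref{cor:gray} and~\ref{cor:upper}.

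\begin{theorem}\label{thm:intro:rank}
There are absolute constants $c,C>0$ such that, for every abelian group $G$ of order $n$ and rank $d$, and every nonzero $f\in G$,
\[
c\,36^{-d}\,n-2\ \le\ \log_2D(G,f)\ \le\ C\,e^{-d/20}\,n.
\]
\end{theorem}

Thus, along a sequence of groups of growing order, $D(G,f)=2^{\Theta(n)}$ if and only if the ranks are bounded. For vector spaces we determine the exact exponent. Given a prime $p$, set
\[
\theta_p=\min_{0<t\le1}\ t^{-(p-1)/3}\,(1+t+\dots+t^{p-1}).
\]
For instance, $\theta_2\approx1.890$ and $\theta_3\approx2.755$.

\begin{theorem}\label{thm:intro:cap}
Let $p$ be a fixed prime. As $d\to\infty$, uniformly in $f\ne0$,
\[
\log_2D(\FF_p^d,f)=\theta_p^{\,d+o(d)}.
\]
\end{theorem}

For the lower bounds, we construct a face of $\Pi(G,f)$ on which a linear form doubles many times in a row. The difficulty is to do so without creating violated subadditivity constraints between distant parts of the construction. For groups of small rank we exclude these with a strictly convex weight. This device goes back to Behrend~\cite{Beh46} and to Strassen's degenerations of matrix multiplication~\cite{Str87}. For $\FF_p^d$ we use instead the sum-free sets of Kleinberg--Sawin--Speyer~\cite{KSS18} and Pebody~\cite{Peb18}.

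The upper bounds rest on the polynomial method of Croot--Lev--Pach~\cite{CLP17} and Ellenberg--Gijswijt~\cite{EG17}, in the slice rank form used by Blasiak \emph{et al.}~\cite{BCC17}, and on a leading-term argument in the manner of Sawin--Tao~\cite{ST16}. We use them to show that a few values of a vertex determine all the others through short relations.

\subsection*{Outline of the paper}
Section~\ref{sec:background} recalls the finite and the infinite group problem and gives a criterion for large denominators. The lower bounds for finite groups are proved in Section~\ref{sec:lower} and the upper bounds in Section~\ref{sec:upper}. In Section~\ref{sec:extreme} we construct the extreme functions on the circle.

\section{Background}\label{sec:background}

\subsection{The polytope of minimal functions}\label{sec:polytope}
By a \emph{triple} we always mean an element $(x,y,z)\in G^3$ with $x+y+z=f$. The entries need not be distinct. Let $\Pi(G,f)$ be the set of functions $\pi:G\to\RR$ such that
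\begin{equation}\label{eq:polytope}
\pi(0)=0,\qquad \pi(x)+\pi(f-x)=1\ \text{ for all }x,\qquad \pi(x)+\pi(y)+\pi(z)\ge1\ \text{ for all triples}.
\end{equation}
Given the second condition, which is called \emph{symmetry}, the third is equivalent to subadditivity. It follows that $|G|\,\pi(x)\ge\pi(0)=0$, so $0\le\pi\le1$. Gomory~\cite[Theorem 18]{Gom69} proved that the vertices of $\Pi(G,f)$ are exactly the nontrivial facets of the master corner polyhedron.

A triple is \emph{tight} for $\pi$ if equality holds in the third condition. We denote by $\Phi(\pi)$ the smallest face of $\Pi(G,f)$ containing $\pi$. It consists of those $\pi^*\in\Pi(G,f)$ for which every triple that is tight for $\pi$ is tight as well. The following observation lets us bound denominators without finding a vertex explicitly.

\begin{lemma}\label{lem:criterion}
Let $\pi\in\Pi(G,f)$, and let $\lambda_0,\lambda_N$ be linear forms on $\RR^G$ with integer coefficients. Assume that $\lambda_0(\pi)\ne0$, and that $|\lambda_N|=2^N|\lambda_0|$ and $|\lambda_N|\le A$ on $\Phi(\pi)$. Then $\Phi(\pi)$ has a vertex $\pi^*$ with $\den(\pi^*)\ge2^N/A$.
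\end{lemma}
\begin{proof}
Since $\pi$ is a convex combination of vertices of $\Phi(\pi)$, one of these satisfies $\lambda_0(\pi^*)\neq0$. Then $1/\den(\pi^*)\le|\lambda_0(\pi^*)|\le2^{-N}A$.
\end{proof}

\subsection{Extreme functions}\label{sec:circle}
Let $f\in\RR/\ZZ$ be nonzero. By~\cite{GJ72}, the \emph{minimal functions} of the infinite group problem are the nonnegative functions $\pi:\RR/\ZZ\to\RR$ that satisfy~\eqref{eq:polytope}. The \emph{extreme functions} are the extreme points of this convex set. We need the following result, see also~\cite{BHK16,KZ17}.

\begin{theorem}[Gomory--Johnson~\cite{GJ72}]\label{thm:GJ}
Let $\pi$ be continuous and piecewise linear, with breakpoints and $f$ in $\frac1q\ZZ$. Then $\pi$ is minimal if and only if its restriction to $\frac1q\ZZ/\ZZ$ belongs to $\Pi(\frac1q\ZZ/\ZZ,f)$. If $\pi$ is extreme, then this restriction is a vertex.
\end{theorem}

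In particular,
\begin{equation}\label{eq:ext_vs_finite}
\Dext(q)\le\max_{f\neq0}D(\ZZ/q\ZZ,f).
\end{equation}

\subsection{Sum-free sets}
A \emph{tri-colored sum-free set} of size $S$ in an abelian group is a family $(x_s,y_s,z_s)$, $s\in\ZZ/S\ZZ$, such that $x_s+y_t=z_r$ if and only if $s=t=r$. Note that the $x_s$ are then distinct, and so are the $y_s$.

\begin{theorem}[Theorem 2 of~\cite{KSS18}, completed by~\cite{Peb18}]\label{thm:KSS}
For a fixed prime $p$, the group $\FF_p^e$ contains a tri-colored sum-free set of size $\theta_p^{\,e-o(e)}$ as $e\to\infty$.
\end{theorem}

\section{Lower bounds for finite groups}\label{sec:lower}
In this section we place copies of a fixed gadget along a path in $G$, so that each copy doubles a linear form. We first define the paths and the gadget, then combine them, and finally construct long paths.

\subsection{Convex paths and labels}

\begin{definition}\label{def:path}
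A \emph{convex path of length $N\geq1$} is a sequence $v_0,\dots,v_{2N}\in G$ together with real weights $\alpha_0,\dots,\alpha_{2N}$ with the following property. Write $s_l=v_{l-1}+v_l$ for $1\le l\le2N$. If $i$ is even, $j$ is odd and $v_i+v_j=s_l$, then
\[
\{i,j\}=\{l-1,l\}\qquad\text{or}\qquad\alpha_i+\alpha_j>\alpha_{l-1}+\alpha_l.
\]
We set $V=\{0\}\cup\{\pm v_i\}\cup\{\pm s_l\}$ and $B=V+V+V$.
\end{definition}

The sums $s_l$ are distinct, and so are the $v_i$ with indices of the same parity. Indeed, a coincidence would give two opposite strict inequalities between the weights.

The gadget is described by nine symbols $a,b,g_1,g_2,h_1,\dots,h_5$. For $i=1,2$ let
\[
Q_i=\{g_i+\mu a+\nu b:\mu,\nu\in\{0,1\}\}.
\]
We view $Q_i$ as a square with the four oriented edges
\[
a_i^\nu=(g_i+\nu b,\ g_i+\nu b+a),\qquad b_i^\mu=(g_i+\mu a,\ g_i+\mu a+b).
\]
Each of the \emph{blocks} $k=0,\dots,N$ contains a copy of $Q_1\cup Q_2$. For $0\le k<N$ there are five \emph{wires} $(k,r)$, $r=1,\dots,5$. A wire has a direction $t_r\in\{a,b\}$ and is attached to two edges of this direction:
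\begin{equation}\label{eq:wires}
\begin{array}{l|ccccc}
r&1&2&3&4&5\\\hline
\text{direction }t_r&b&b&a&a&a\\
\text{first edge, in block }k&b_1^0&b_1^1&a_1^1&a_1^0&a_2^1\\
\text{second edge}&b_2^0&b_2^1&a_2^0&a_1^0&a_1^1\\
\text{block of the second edge}&k&k&k&k+1&k+1
\end{array}
\end{equation}

Let $u_0,\dots,u_N$ be real functions on $Q_1\cup Q_2$, one for each block. We call this family \emph{balanced} if it has equal increments along the two edges of every wire. Let $\Delta_{k,i}$ be the increment of $u_k$ along $a_i^1$ minus its increment along $a_i^0$. The same number is obtained from $b_i^1$ and $b_i^0$.

\begin{lemma}\label{lem:doubling}
Every balanced family satisfies $\Delta_{N,1}=2^N\Delta_{0,1}$. The family
\begin{equation}\label{eq:u}
u_k(g_1+\mu a+\nu b)=2^k\mu\nu,\qquad u_k(g_2+\mu a+\nu b)=2^k(\mu+\mu\nu)
\end{equation}
is balanced and has $\Delta_{0,1}=1$.
\end{lemma}
\begin{proof}
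Wires $1$ and $2$ give $\Delta_{k,1}=\Delta_{k,2}$. By wires $4$ and $5$, $\Delta_{k+1,1}$ is the increment of $u_k$ along $a_2^1$ minus its increment along $a_1^0$. By wire $3$, this equals $\Delta_{k,2}+\Delta_{k,1}=2\Delta_{k,1}$. For~\eqref{eq:u}, the common increments on the five wires are $0$, $2^k$, $2^k$, $0$ and $2^{k+1}$.
\end{proof}

We now introduce three kinds of \emph{labels}. They are linear forms in the nine symbols and $f$.
\begin{itemize}
\item The $X$-labels are the elements of $Q_1\cup Q_2$.
\item The $Y$-labels are $h_r$ and $h_r+t_r$, for $r=1,\dots,5$.
\item The $Z$-labels are $f-(\xi+t_r+h_r)$, where $(\xi,\xi+t_r)$ is an edge in column $r$ of~\eqref{eq:wires}.
\end{itemize}
Let $\mathcal L$ be the set of the following forms, where $\zeta,\zeta',\zeta''$ run over the labels:
\begin{equation}\label{eq:forms}
\zeta,\qquad\zeta-f,\qquad\zeta-\zeta'\ \ (\zeta\ne\zeta'),\qquad\zeta+\zeta'-f,\qquad\zeta+\zeta'+\zeta''-f\ \ (\text{if not identically }0).
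\end{equation}
Its cardinality $\kappa$ is an absolute constant.

\begin{lemma}\label{lem:forms}
Every form in $\mathcal L$ has coprime coefficients, and one of the nine symbols has its coefficient in $\{\pm1,\pm2,\pm3\}$. Moreover, three labels sum to $f$ identically only if they are a $Z$-label $f-(\xi+t_r+h_r)$ together with one of the pairs $(\xi+t_r,\,h_r)$ and $(\xi,\,h_r+t_r)$.
\end{lemma}
\begin{proof}
Every label is a \emph{base}, namely $g_i$, $h_r$ or $f-g_i-h_r$, plus a combination of $a$ and $b$. Each base has a coefficient $\pm1$ at some $g_i$ or $h_r$, and so does the difference of two distinct bases. Two distinct labels with the same base differ by a form with a coefficient $\pm1$ at $a$ or $b$. This settles the first three types in~\eqref{eq:forms}.

Now subtract $f$ from a sum of two or three labels, of which $x$, $y$ and $z$ are $X$-, $Y$- and $Z$-labels, respectively. The coefficients of the $g_i$ add up to $x-z$, those of the $h_r$ add up to $y-z$, and all of them have absolute value at most $3$. The coefficient of $f$ is $z-1$. Suppose that $(x,y,z)\ne(1,1,1)$. Then $x-z$ and $y-z$ are not both zero. The three integers $x-z$, $y-z$, $z-1$ are also coprime: if $z\le2$ one of them is $\pm1$, and if $z=3$ they are $-3,-3,2$.

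Finally, let $x=y=z=1$. The coefficients of the $g_i$ and $h_r$ then lie in $\{0,\pm1\}$, and we are done unless they all vanish. In that case the $Z$-label is $f-(\xi+t_r+h_r)$ for an edge of some $Q_i$, the $X$-label $\xi'$ lies in the same square, and the $Y$-label is $h_r$ or $h_r+t_r$. The form equals $\xi'-(\xi+t_r)$ or $\xi'-\xi$, respectively. It is either zero or the difference of two distinct corners of $Q_i$, which has a coefficient $\pm1$.
\end{proof}

\subsection{From paths to facets}

\begin{proposition}\label{prop:lower}
Suppose that $G$ has rank $d$ and contains a convex path of length $N$, and that one of the following holds:
\begin{enumerate}
\item[(i)] $|G|>\kappa\,3^d\,|B|$;
\item[(ii)] $G=\FF_p^d$, and the path lies in a subspace $W$ of codimension $10$ with $f\notin W$.
\end{enumerate}
Then $D(G,f)\ge2^{N-1}$.
\end{proposition}
\begin{proof}
We first assign elements of $G$ to the nine symbols so that no form in $\mathcal L$ takes a value in $B$. In case (i), choose them independently and uniformly. Multiplication by $\pm1$, $\pm2$ or $\pm3$ has a kernel of size at most $3^d$. By Lemma~\ref{lem:forms}, each form therefore lands in $B$ with probability at most $3^d|B|/|G|<1/\kappa$, and a good choice exists. In case (ii), choose them so that together with $f$ they are linearly independent modulo $W$. A form with coprime coefficients is nonzero modulo $p$, so its value lies outside $W\supset B$.

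Next we define a set of \emph{sites} in $G$ and a weight $w$ on it. Let $u_k$ be as in~\eqref{eq:u}, let $c_{k,r}$ be its common increment on the wire $(k,r)$, and let $\eps>0$ be small. The sites of the first two kinds, with their weights, are
\begin{align*}
w(v_{2k}+\xi)&=\alpha_{2k}+\eps u_k(\xi), &&0\le k\le N,\ \ \xi\in Q_1\cup Q_2,\\
w(v_{2k+1}+h_r)=\alpha_{2k+1},\quad w(v_{2k+1}+h_r+t_r)&=\alpha_{2k+1}+\eps c_{k,r}, &&0\le k<N,\ \ 1\le r\le5.
\end{align*}
For each wire $(k,r)$ and each of its two edges $(\xi,\xi+t_r)$, lying in block $k'\in\{k,k+1\}$, we add the site
\[
z=f-(\xi+t_r+h_r)-(v_{2k'}+v_{2k+1}),\qquad w(z)=-\alpha_{2k'}-\alpha_{2k+1}-\eps u_{k'}(\xi+t_r).
\]
The two triples
\begin{equation}\label{eq:designated}
(v_{2k'}+\xi+t_r,\ v_{2k+1}+h_r,\ z)\qquad\text{and}\qquad(v_{2k'}+\xi,\ v_{2k+1}+h_r+t_r,\ z)
\end{equation}
then have total weight $0$.

Each site is a label plus an element of $V$. By our choice of the symbols, and the remark after Definition~\ref{def:path}, the sites are distinct, none of them is $0$ or $f$, and no two of them (equal or not) sum to $f$. If three sites form a triple, then their labels sum to $f$ identically. So the labels are as in Lemma~\ref{lem:forms}, and the $V$-parts satisfy $v_i+v_j=s_l$ with $i$ even and $j$ odd. If $\{i,j\}=\{l-1,l\}$, the triple is one of~\eqref{eq:designated}. Otherwise its total weight is positive for small $\eps$, by Definition~\ref{def:path}.

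Take $\eta>0$ with $\eta|w|\le\frac1{12}$. Set $\pi(0)=0$, $\pi(f)=1$, and
\[
\pi(x)=\tfrac13+\eta w(x),\qquad\pi(f-x)=\tfrac23-\eta w(x)\qquad\text{for every site }x,
\]
and let $\pi=\frac12$ elsewhere. This function is symmetric, so the triples that contain $0$ are tight. In any other triple all values are at least $\frac14$, and an entry that is not a site has value at least $\frac12$. The triples of sites were handled above. Hence $\pi\in\Pi(G,f)$, and the triples~\eqref{eq:designated} are tight.

Let $\pi^*\in\Phi(\pi)$ and put $u_k^*(\xi)=\pi^*(v_{2k}+\xi)$. Comparing the two triples in~\eqref{eq:designated}, we see that the increment of $u^*$ along either edge of the wire $(k,r)$ equals $\pi^*(v_{2k+1}+h_r+t_r)-\pi^*(v_{2k+1}+h_r)$. So $u^*$ is balanced, and $\Delta_{N,1}=2^N\Delta_{0,1}$ by Lemma~\ref{lem:doubling}. Both $\Delta_{0,1}$ and $\Delta_{N,1}$ are integer linear forms in $\pi^*$ of absolute value at most $2$, and $\Delta_{0,1}=\eta\eps\neq0$ for $\pi^*=\pi$. Lemma~\ref{lem:criterion} completes the proof.
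\end{proof}

\subsection{Two constructions of long paths}
Both constructions use the fact that the points of a box in $\ZZ^d$ can be listed so that consecutive points differ by $\pm1$ in a single coordinate.

\begin{corollary}\label{cor:box}
If $G$ has order $n$ and rank $d$, then $\log_2D(G,f)\ge n/(4\kappa\,36^d)-2$.
\end{corollary}
\begin{proof}
Set $K=n/(\kappa\,36^d)$. We may assume that $K>8$. Write $G=\prod_{i=1}^d\ZZ/m_i\ZZ$. We choose integers $1\le n_i\le\lceil m_i/2\rceil$ whose product $P$ satisfies $K/2\le P<K$. To do so, start from $n_i=\lceil m_i/2\rceil$, where the product is at least $n/2^d\geq K$, and lower the $n_i$ by one at a time. Each step at most halves the product.

List the points of $\prod_i\{0,\dots,n_i-1\}$ as $v_0,v_1,\dots$ with unit steps, stop at $v_{2N}$ where $N=\lfloor(P-1)/2\rfloor$, and put $\alpha_i=|v_i|^2$. Since $2(n_i-1)<m_i$, an equality $v_i+v_j=s_l$ in $G$ also holds in $\ZZ^d$. In that case
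\[
2(\alpha_i+\alpha_j)=|s_l|^2+|v_i-v_j|^2\ \ge\ |s_l|^2+1=2(\alpha_{l-1}+\alpha_l).
\]
Equality means that $v_i$ and $v_j$ are the endpoints of a unit edge with midpoint $s_l/2$, and then $\{i,j\}=\{l-1,l\}$. So the path is convex.

The set $B$ lies in the image of $\prod_i[-6(n_i-1),6(n_i-1)]$, which gives $\kappa\,3^d|B|\le\kappa\,36^dP<n$. Proposition~\ref{prop:lower}(i) now yields $\log_2D(G,f)\ge N-1\ge K/4-2$.
\end{proof}

\begin{corollary}\label{cor:gray}
For a fixed prime $p$, we have $\log_2D(\FF_p^d,f)\ge\theta_p^{\,d-o(d)}$, uniformly in $f\neq0$.
\end{corollary}
\begin{proof}
Let $e=\lfloor\sqrt d\rfloor$ and $k=\lfloor(d-10)/e\rfloor-2$. Take a tri-colored sum-free set $(x_s,y_s,z_s)$ of size $S=\theta_p^{\,e-o(e)}$ in $H=\FF_p^e$, as in Theorem~\ref{thm:KSS}. For a word $\omega\in(\ZZ/S\ZZ)^k$ with letter sum $|\omega|\in\ZZ/S\ZZ$, define two elements of $H^{k+2}$ by
\[
X(\omega)=(x_{\omega_1},\dots,x_{\omega_k},x_{|\omega|},0),\qquad Y(\omega)=(y_{\omega_1},\dots,y_{\omega_k},0,y_{|\omega|}).
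\]
List all words as $\omega^0,\dots,\omega^N$, with $N=S^k-1$, so that consecutive words differ in one position. Put $v_{2i}=X(\omega^i)$ and $v_{2i+1}=Y(\omega^i)$, with all weights equal to $0$.

Each $s_l$ has the form $X(\omega)+Y(\omega')$, where $\omega$ and $\omega'$ agree outside one position $j$. Suppose that $X(\tau)+Y(\tau')=s_l$. The sum-free property gives $\tau_i=\tau_i'=\omega_i=\omega'_i$ for all $i\ne j$. The last two coordinates give $|\tau|=|\omega|$ and $|\tau'|=|\omega'|$. Hence $\tau=\omega$ and $\tau'=\omega'$, and the path is convex.

Since $e(k+2)\le d-10$, we can embed $H^{k+2}$ in a subspace of codimension $10$ that avoids $f$. As $ek=d-O(\sqrt d)$, Proposition~\ref{prop:lower}(ii) gives the claim.
\end{proof}

\section{Upper bounds}\label{sec:upper}
Throughout this section, $G$ has order $n$ and rank $d$. We say that a set $S\subset\RR$ \emph{covers} $\pi$ if every tight triple $(x,y,z)$ has at least one of $\pi(x),\pi(y),\pi(z)$ in $S$. Note that $S$ is a set of values and not of group elements. We show that a small cover forces a small denominator, and that small covers exist when the rank is large.

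\subsection{Covers and denominators}

\begin{lemma}\label{lem:den}
If a vertex $\pi$ of $\Pi(G,f)$ is covered by a set of at most $s$ values, where $1\le s\le n$, then
\[
\den(\pi)\le2\,(30n/s)^{2s+1}.
\]
In particular, $D(G,f)\le2\cdot30^{2n+1}$ for all $G$ and $f$.
\end{lemma}
\begin{proof}
Let $\mathcal V$ be the set of values of $\pi$, and let $S\subset\mathcal V$ be the cover. Consider the following system in the unknowns $X_\beta$, $\beta\in\mathcal V$:
\begin{equation}\label{eq:system}
X_0=0,\qquad X_\alpha+X_\beta+X_\gamma=1\quad\text{whenever }\alpha,\beta,\gamma\text{ are the values of a tight triple}.
\end{equation}
For any solution, the function $x\mapsto X_{\pi(x)}$ satisfies with equality every constraint in~\eqref{eq:polytope} that is active at $\pi$. Since $\pi$ is a vertex, the only solution is $X_\beta=\beta$.

Define a graph on $\mathcal V$, with loops allowed, by joining $\beta$ and $\gamma$ whenever $\alpha,\beta,\gamma$ are the values of a tight triple and $\alpha\in S$. A component that avoids $S\cup\{0\}$ cannot be bipartite. Otherwise, adding $1$ on one side and $-1$ on the other would give a second solution of~\eqref{eq:system}.

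Let $L=\lceil n/s\rceil$. In the components with more than $L$ vertices, choose a maximal set $R$ of vertices at pairwise distances greater than $2L$. The balls of radius $L$ around them are disjoint and have more than $L$ vertices each, so $|R|\le s$. Put $S'=S\cup\{0\}\cup R$. From every $\beta\in\mathcal V$ there is then a walk of length at most $2L$ that either ends in $S'$, or is closed and of odd length. The second alternative is needed only in the non-bipartite components with at most $L$ vertices. For $\beta\in S'$ we take the empty walk.

Each edge of such a walk corresponds to an equation $X_\beta+X_\gamma=1-X_\alpha$ with $\alpha\in S$. Taking the alternating sum of these equations, we obtain from~\eqref{eq:system} a relation
\begin{equation}\label{eq:elimination}
2X_\beta=c_\beta+\sum_{\alpha\in S'}c_{\beta,\alpha}X_\alpha,\qquad c_\beta,c_{\beta,\alpha}\in\ZZ,\qquad\sum_{\alpha\in S'}|c_{\beta,\alpha}|\le4L+2.
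\end{equation}
Multiply~\eqref{eq:system} by $2$ and substitute~\eqref{eq:elimination}. This gives an integer system in the at most $2s+1$ unknowns $X_\alpha$, $\alpha\in S'$, whose rows have $\ell^1$-norm at most $12L+6\le30n/s$. Each of its solutions extends by~\eqref{eq:elimination} to a solution of~\eqref{eq:system}, so it has exactly one. By Cramer's rule and Hadamard's inequality, the values in $S'$ have a common denominator of size at most $(30n/s)^{2s+1}$. By~\eqref{eq:elimination}, twice that number is a common denominator of all the values.

The last claim follows by taking $S=\mathcal V$ and $s=n$.
\end{proof}

\subsection{Small covers in large rank}
Since $G$ has rank $d$, it contains a subgroup $H\cong\FF_p^d$ for some prime $p$. Let $M$ be the number of exponents $e\in\{0,\dots,p-1\}^d$ with $e_1+\dots+e_d\le(p-1)d/3$. The exponential Markov inequality and Hoeffding's inequality give, respectively,
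\begin{equation}\label{eq:M}
M\le\theta_p^{\,d}\qquad\text{and}\qquad M\le e^{-d/18}\,p^d.
\end{equation}

\begin{proposition}\label{prop:cover}
Every $\pi\in\Pi(G,f)$ is covered by a set of at most $3Mn/p^d$ values.
\end{proposition}
\begin{proof}
For functions $\varphi_1,\varphi_2,\varphi_3:G\to\FF_p$, let
\[
T(\varphi_1,\varphi_2,\varphi_3)=\sum_{x+y+z=f}\varphi_1(x)\varphi_2(y)\varphi_3(z).
\]
Fix representatives $r$ of the cosets of $H$. Let $U$ be the space of functions $\varphi$ with $\sum_{h\in H}\varphi(r+h)\,h^e=0$ for every representative $r$ and each of the $M$ exponents $e$. Its codimension is at most $Mn/p^d$.

We claim that $T$ vanishes on $U^3$. Take three representatives $r,r',r''$ such that $c=f-r-r'-r''$ lies in $H$. The other choices do not contribute to $T$. The indicator of $h+h'+h''=c$ is the polynomial
\[
\prod_{i=1}^d\left(1-(h_i+h_i'+h_i''-c_i)^{p-1}\right).
\]
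It has total degree $(p-1)d$ and degree at most $p-1$ in each variable. Each of its monomials therefore has degree at most $(p-1)d/3$ in one of $h,h',h''$, and the sum over that group of variables vanishes. This proves the claim.

For a value $\alpha$ of $\pi$, let $E_{\le\alpha}$ and $E_{<\alpha}$ be the spaces of functions supported on $\{\pi\le\alpha\}$ and $\{\pi<\alpha\}$. Let $S$ be the set of those $\alpha$ for which these two spaces have different images modulo $U$. The images form an increasing chain, so $|S|$ is at most the codimension of $U$. If $\pi(x)\notin S$, then $U$ contains a function $\varphi_x\in\delta_x+E_{<\pi(x)}$, where $\delta_x$ is the indicator of $x$.

Suppose that a tight triple $(x,y,z)$ has none of its values in $S$. A triple that contributes to $T(\varphi_x,\varphi_y,\varphi_z)$ and differs from $(x,y,z)$ would have values summing to less than $1$, which is impossible by~\eqref{eq:polytope}. Hence $T(\varphi_x,\varphi_y,\varphi_z)=1$, contradicting the claim. So $S$ covers $\pi$.
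\end{proof}

\begin{corollary}\label{cor:upper}
We have $\log_2D(G,f)\le Ce^{-d/20}n$ with an absolute constant $C$. For a fixed prime $p$, we have $\log_2D(\FF_p^d,f)\le\theta_p^{\,d+o(d)}$.
\end{corollary}
\begin{proof}
Lemma~\ref{lem:den} gives $\log\den(\pi)\le4s\log(30n/s)$, and the right-hand side increases with $s\in[1,n]$. If $d<20$, take $s=n$. Otherwise $3e^{-d/18}\le1$, and by Proposition~\ref{prop:cover} and~\eqref{eq:M} we may take $s=3e^{-d/18}n$. This proves the first bound. For the second, take $s=3\theta_p^{\,d}$, which is at most $p^d$ for large $d$.
\end{proof}

Together with Corollaries~\ref{cor:box} and~\ref{cor:gray}, this proves Theorems~\ref{thm:intro:rank} and~\ref{thm:intro:cap}, and the first half of Theorem~\ref{thm:intro:cyclic}. The upper bound on $\Dext(q)$ follows from~\eqref{eq:ext_vs_finite}.

\section{Extreme functions on the circle}\label{sec:extreme}
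It remains to bound $\Dext(q)$ from below. We construct a face on which a linear form doubles as before, and on which, in addition, the interpolation of every vertex is extreme. The second property is obtained by making all intervals \emph{covered} in the sense of Basu--Hildebrand--K\"oppe~\cite{BHK15}.

We rescale the circle to $\RR/q\ZZ$, so that the breakpoints are integers, and we take the right-hand side $F=q-9$. The integer $q$ is assumed to be large.

\subsection{The pieces}\label{sec:pieces}
Let $N$ be odd. For $0\le k<N$, put $p_k=9\lfloor k/4\rfloor+r$, where $r=0,1,3,4$ according as $k\equiv0,1,2,3\pmod4$. Put $p_N=2p_{N-1}+1$. Then
\begin{equation}\label{eq:progression}
p_i+p_j=2p_l\quad\Longrightarrow\quad i=j=l,\quad\text{or}\quad l+4\le\max(i,j)<N.
\end{equation}
Indeed, the size of $p_N$ excludes the index $N$ unless $i=j=l=N$. For smaller indices, the set $\{0,1,3,4\}$ has no nontrivial three-term progression modulo $9$. Hence $i\equiv j\equiv l\pmod4$, and then $i+j=2l$.

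We take for $N$ the largest odd number with $51p_N+12\le q/200$. Since $p_N\le\frac92N+5$, we have $N\ge q/50000$ for large $q$. Define
\[
\sigma_k=(-2)^k,\qquad m_0=24,\qquad m_N=12,\qquad m_k=\begin{cases}6,&0<k<N\text{ odd},\\21,&0<k<N\text{ even},\end{cases}
\]
and let $a_0=0$ and $a_{k+1}=a_k+m_k\sigma_k$. By induction, $a_k=12\cdot2^k$ for odd $k\le N$, $a_k=3\cdot2^k$ for even $0<k<N$, and $a_{N+1}=0$.

Fix an integer $\xi\equiv-F\pmod3$ with $|\xi-2q/5|\le3$, and put $x_k=\xi+51p_k$. For $0\le k\le N$ we define two intervals, and a linear function $w$ on each of them, by
\begin{align*}
I_k&=\{x_k+t:0\le t\le m_k\},&w(x_k+t)&=a_k+\sigma_kt,\\
J_k&=\{F-2x_k-t:o_k\le t\le2m_k-o_k'\},&w(F-2x_k-t)&=-2a_k-\sigma_kt.
\end{align*}
Here $o_k=3$ and $o_k'=6$, except that $o_0=o_N'=0$. Finally, choose $m\in\{9,10,11\}$ with $m\equiv-F\pmod3$, and a multiple $u$ of $3$ with $m+1\le F-3u\le2m$. Let $K=[u,u+m]$, with $w=0$ on $K$.

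We call these intervals the \emph{pieces}. They lie in $[0,F/2]$ in the order
\[
J_N<\dots<J_0<K<I_0<\dots<I_N,
\]
with gaps of length at least $27$. The function $w$ has the same value at both ends of every gap. Between $I_k$ and $I_{k+1}$ this value is $a_{k+1}$. Between $J_{k+1}$ and $J_k$ it is $-2a_{k+1}-3\sigma_{k+1}=-2a_{k+1}+6\sigma_k$. On both sides of $K$ it is $0$. Moreover, $w$ vanishes at the left end of $J_N$ and the right end of $I_N$. We extend $w$ to $[0,F/2]$ by making it constant on the gaps and zero on the two outer intervals. We then set $w(F-x)=-w(x)$ on $[0,F]$, and $w=0$ on $[F,q]$.

\begin{lemma}\label{lem:pieces}
If all three entries of a triple lie in pieces, then their $w$-values have a nonnegative sum. The sum is zero for the triples in $K\times K\times K$ and in $I_k\times I_k\times J_k$.
\end{lemma}
\begin{proof}
The pieces $J_k$, $K$ and $I_k$ lie within $q/90$ of $q/5$, $q/3$ and $2q/5$, respectively. A sum of three numbers from $\{\frac15,\frac13,\frac25\}$ is at distance at least $\frac1{15}$ from $\ZZ$, except for $\frac13+\frac13+\frac13$ and $\frac25+\frac25+\frac15$. So the triple either lies in $K^3$, where $w=0$, or up to order it has the form $(x_i+t,\ x_j+t',\ F-2x_l-t'')$. In both cases the entries sum to $F$ as integers.

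In the second case, $51(p_i+p_j-2p_l)=t''-t-t'\in[-48,48]$, so both sides vanish. If $i=j=l$, the $w$-values sum to zero. Otherwise we may assume, by~\eqref{eq:progression}, that $l+4\le i<N$. We have $0\le w\le24\cdot2^k$ on every $I_k$, and therefore $w\ge-48\cdot2^l$ on $J_l$. On $I_i$ we have $w\ge3\cdot2^i\ge48\cdot2^l$. The sum is thus nonnegative.
\end{proof}

\subsection{A minimal function}
We connect the pieces by a sawtooth. Let $\lambda(x)$ be the total length of the parts of the pieces that lie in $[0,x]$. All endpoints and lengths of the $J_k$ are divisible by $3$, and so is $u$. The lengths of the $I_k$ are divisible by $3$, and their endpoints are congruent to $m$. Hence
\begin{equation}\label{eq:congruence}
x\equiv\lambda(x)\pmod3\qquad\text{at every endpoint $x$ of a piece}.
\end{equation}
For integers $x\in[0,F/2]$, define the \emph{level} $\ell(x)$ as follows:
\begin{itemize}
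\item $\ell(x)=x$ for $0\le x\le7$;
\item $\ell(x)=6$ if $x$ lies in a piece, and $\ell(x)=7$ if $x-1$ is the right endpoint of a piece;
\item otherwise, $\ell(x)$ is the element of $\{8,9,10\}$ congruent to $x-\lambda(x)$ modulo $3$.
\end{itemize}
Extend this by $\ell(F-x)=18-\ell(x)$ to $[0,F]$, and put $\ell(F+j)=18-2j$ for $0\le j\le9$. Near $F/2$ we have $\lambda\equiv-F$, so the third rule reads $\ell(x)\equiv x+F\pmod 3$. This rule is invariant under the reflection, and the two halves fit together. By~\eqref{eq:congruence}, on every unit interval outside the pieces and their mirror images, $\ell$ increases by $1$ or decreases by $2$. We call these unit intervals \emph{ascents} and \emph{descents}, respectively. The function $w$ is constant on each of them.

Choose $\eta>0$ with $3\eta\max|w|\le\frac1{18}$, and set
\[
\pi=\frac{\ell}{18}+\eta w\qquad\text{on }\ZZ/q\ZZ.
\]

\begin{lemma}\label{lem:minimal}
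We have $\pi\in\Pi(\ZZ/q\ZZ,F)$, and all triples in $K^3$ and in $I_k\times I_k\times J_k$ are tight.
\end{lemma}
\begin{proof}
By construction, $\pi$ is symmetric and $\pi(0)=0$. All its increments over unit intervals lie in $[-\frac2{18},\frac1{18}]$. We have $\pi(x)=x/18$ for $0\le x\le6$ and $\pi(x)=2|x|/18$ for $-3\le x\le0$. For these $x$ it follows that $\pi(x+y)\le\pi(x)+\pi(y)$ for all $y$, which settles the triples with an entry in $\{-3,\dots,6\}$.

Every other point has level at least $7$, unless it lies in a piece, where the level is $6$. So if a remaining triple has an entry outside the pieces, its values sum to at least $\frac{19}{18}-3\eta\max|w|\ge1$. The triples inside the pieces are covered by Lemma~\ref{lem:pieces}.
\end{proof}

\subsection{The face of the function $\pi$}
A \emph{cell} consists of three unit intervals with integer endpoints whose left endpoints sum to $F-1$ or $F-2$ modulo $q$. The real triples with one entry in each interval form a triangle. This triangle projects onto each of the three intervals, and its vertices are integer triples. We call the cell \emph{tight} if these three vertices are tight for $\pi$. In that case every $\pi^*\in\Phi(\pi)$ has the same increment over the three intervals, and the linear interpolation of $\pi^*$ is tight on the whole triangle.

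\begin{lemma}\label{lem:cells}
Every unit interval with integer endpoints, or its mirror image under $x\mapsto F-x$, belongs to a tight cell. Furthermore, every $\pi^*\in\Phi(\pi)$ has increment $\pi^*(1)$ on each ascent, increment $-\pi^*(-1)$ on each descent, and one common increment on all unit intervals of $I_k\cup J_k$, for each $k$.
\end{lemma}
\begin{proof}
If $E=[x,x+1]$ is an ascent, then $\pi(x)+\pi(1)=\pi(x+1)$. Together with symmetry, this says that the cell $(E,[0,1],F-E)$ is tight. If $E$ is a descent, then $\pi(x+1)+\pi(-1)=\pi(x)$, and the cell $(E,[-1,0],F-E)$ is tight.

By Lemma~\ref{lem:minimal}, all cells inside $K^3$ or $I_k\times I_k\times J_k$ are tight. For $0\le t<m$, the number $F-3u-2-t$ lies in $[0,2m-2]$. It can therefore be written as $t'+t''$ with $0\le t',t''<m$, which places $u+[t,t+1]$ in a cell inside $K^3$.

For $0\le t,t'<m_k$ and $s\in\{t+t',\,t+t'+1\}$, the intervals
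\[
x_k+[t,t+1],\qquad x_k+[t',t'+1],\qquad F-2x_k-[s,s+1]
\]
form a cell. Every unit interval of $J_k$ occurs in such a cell. Since $m_k\ge6$, the interval with $s=m_k-1$ lies in $J_k$, and it shares a cell with every unit interval of $I_k$. This proves the remaining claims.
\end{proof}

\begin{proposition}\label{prop:extreme}
The linear interpolation of every vertex $\pi^*$ of $\Phi(\pi)$ is an extreme function.
\end{proposition}
\begin{proof}
The interpolation, which we also denote by $\pi^*$, is minimal by Theorem~\ref{thm:GJ}. Suppose that $\pi^*=\frac12(\pi_1+\pi_2)$ with $\pi_1,\pi_2$ minimal. Subadditivity and $0\le\pi_i\le2\pi^*$ give
\[
|\pi_i(x+t)-\pi_i(x)|\le2\max\{\pi^*(t),\pi^*(-t)\},
\]
so $\pi_i$ is Lipschitz. Every real triple that is tight for $\pi^*$ is tight for $\pi_i$. On the triangle of a tight cell we thus have $\pi_i(x)+\pi_i(y)+\pi_i(F-x-y)=1$. Differentiating, we get $\pi_i'(x)=\pi_i'(F-x-y)=\pi_i'(y)$ for almost every point of the triangle. Hence $\pi_i'$ is almost everywhere equal to a locally constant function on the interior of each of the three intervals, and $\pi_i$ is affine on them. This is the usual interval lemma of Gomory and Johnson.

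By Lemma~\ref{lem:cells} and symmetry, $\pi_i$ is affine between any two consecutive integers. The restrictions of $\pi_1$ and $\pi_2$ to $\ZZ/q\ZZ$ belong to $\Pi(\ZZ/q\ZZ,F)$, and their average is a vertex. So they coincide, and $\pi_1=\pi_2$.
\end{proof}

The following theorem completes the proof of Theorem~\ref{thm:intro:cyclic}.

\begin{theorem}\label{thm:circle}
For all sufficiently large $q$, there is a continuous piecewise linear extreme function for $f=1-9/q$, with breakpoints in $\frac1q\ZZ$, whose values on $\frac1q\ZZ$ have least common denominator at least $\frac15\,2^{q/50000}$.
\end{theorem}
\begin{proof}
Let $\pi^*\in\Phi(\pi)$, and put
\[
\rho=\tfrac13\bigl(2\pi^*(1)-\pi^*(-1)\bigr),\qquad\varphi(x)=\pi^*(x)-\rho x\quad\text{for integers }0\le x\le F/2.
\]
The level is $6$ at both ends of a gap between two pieces, so the gap contains twice as many ascents as descents. By Lemma~\ref{lem:cells}, $\varphi$ therefore takes the same value at both ends of every gap. By the same lemma, $\varphi$ is linear on $I_k$ and on $J_k$, with a common slope $\tau_k$.

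Fix $k<N$. Let $y$ be the value of $\varphi$ at the ends of the gap between $I_k$ and $I_{k+1}$. Let $z$ be the left endpoint of $J_k$ and $z'$ the right endpoint of $J_{k+1}$, so that $\varphi(z)=\varphi(z')$. The two triples
\[
(x_k+m_k-3,\ x_k+m_k-3,\ z)\qquad\text{and}\qquad(x_{k+1},\ x_{k+1}+3,\ z')
\]
are tight by Lemma~\ref{lem:minimal}, and both have integer sum $F$. The $\varphi$-values of each of them thus add up to $1-\rho F$. This gives $2y-6\tau_k=2y+3\tau_{k+1}$, that is, $\tau_{k+1}=-2\tau_k$.

The quantity
\[
3\tau_k=3\pi^*(x_k+1)-3\pi^*(x_k)-2\pi^*(1)+\pi^*(-1)
\]
is an integer linear form in $\pi^*$ of absolute value at most $5$. For $\pi^*=\pi$ we have $\rho=0$ and $\tau_0=\eta\ne0$. By Lemma~\ref{lem:criterion}, the face $\Phi(\pi)$ has a vertex with denominator at least $2^N/5$. Its interpolation is extreme by Proposition~\ref{prop:extreme}, and $N\ge q/50000$.
\end{proof}

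\end{document}
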